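\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}
\def\F{\mathcal F}\def\LL{\mathcal L}\def\KK{\mathcal K}
\def\ep{\varepsilon}\def\wh{\widehat}\def\vp{\varphi}
\def\Leb{\mathrm{Leb}}\def\lsim{\preccurlyeq}
\theoremstyle{plain}
\newtheorem{main}{Theorem}\renewcommand{\themain}{\Alph{main}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Order-two theorems for adic transformations]{Order-two ergodic theorems and infinite invariant measures for nonstationary adic transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that time average equals space average, in the order-two sense, for two classes of infinite measure transformations with nonperiodic combinatorics. The first is that of nested circle rotations, where we answer a question of Fisher and Talet with no condition on the two angles. The second is that of real extensions of interval exchanges by cocycles constant on the exchanged intervals, for almost every exchange of genus at least two and almost every cocycle of mean zero. Here ergodic sums are governed by the local time of a H\"older cocycle of Bufetov, which we show exists. They grow like $n^{1-\theta}$, where $\theta$ is the second Lyapunov exponent, and they obey a limit law which depends only on the Rauzy class. When $\theta^2+\theta<1$, in particular in genus two, we also show that Lebesgue measure is, up to a constant, the only invariant measure of linear growth.
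\end{abstract}

\keywords{adic transformation, order-two ergodic theorem, local time, unique ergodicity}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{The stationary setting}
Let $T$ be a conservative ergodic transformation preserving an infinite measure, and write $S_nf=\sum_{0\le j<n}f\circ T^j$. Hopf's theorem gives the limit of the ratios $S_nf/S_ng$. By a theorem of Aaronson, however, there are no constants $a_n$ for which $S_nf/a_n$ converges almost surely to $\int f$ for every integrable $f$; see \cite{A} for both results.

Sometimes a second average removes the fluctuations. We say that $T$ satisfies the {\em order-two ergodic theorem} with normalization $(a_n)$ if for all $f\in L^1$, almost everywhere,
\begin{equation}\label{eq:ordertwo}
\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{S_nf}{a_n}\,\frac1n=\int f .
\end{equation}
Fisher \cite{F} proved this for the Integer Cantor Set transformation, with $a_n$ a multiple of $n^{\log2/\log3}$. Medynets and Solomyak \cite{MS} extended it to a class of nonprimitive substitutions and self-similar tilings. In these examples the return times to a set of finite measure form a self-similar fractal, and the logarithmic average is an average over its scales.

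\subsection{The nonstationary setting}
There are two natural ways to obtain an infinite measure from a nonstationary Bratteli diagram. The first is to build the adic tower over a subdiagram. For diagrams of finite rank, Fisher and Talet \cite{FT} classify the measures which arise in this way. Their main examples are the {\em nested circle rotations}, given by two sequences of partial quotients $1\le n_i\le\wh n_i$. They note that an order-two theorem is available when the combinatorics are periodic, and leave the nonperiodic case open.

The second way is to extend by a cocycle. Let $\pi$ be an irreducible permutation of $d$ letters, and let $T$ be the exchange of $I=[0,1)$ with permutation $\pi$ and length vector $\lambda$. We identify $\vp\in\R^d$ with the function taking the value $\vp_a$ on the $a^{\text{th}}$ interval, so that $\lambda^\perp$ consists of the functions of mean zero. The skew product
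$$T_\vp(x,y)=(Tx,\,y+\vp(x))$$
preserves Lebesgue measure on $I\times\R$. It lies over the adic transformation of the Rauzy--Veech diagram of $T$, each vertex now being replaced by a copy of $\R$.

This second case is much the harder. The return times are no longer prescribed by a diagram: they form a level set of the sums $S_n\vp$. In genus at least two those sums are typically as large as $n^\theta$, where $0<\theta<1$ is the second Lyapunov exponent of the Kontsevich--Zorich cocycle \cite{Z,Fo}. Thus the cocycle grows exponentially under renormalization.

\subsection{Brief summary of main results}
The matrices of a pair of nested rotations do not say which $n_i$ of the $\wh n_i$ parallel edges belong to the subdiagram. We take them to be consecutive in the order; see also Remark \ref{r:edges}.

\begin{main}[Nested circle rotations]\label{t:A}
Let $1\le n_i\le\wh n_i$ be arbitrary. Let $T$ be the adic tower map, $B$ its base and $\wh\nu$ the tower measure, with $\wh\nu(B)=1$. Put $a_n=\sum_{0\le j<n}\wh\nu(B\cap T^{-j}B)$.
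\begin{enumerate}
\item[(i)] For every $f\in L^1(\wh\nu)$, almost everywhere,
$$\lim_{N\to\infty}\frac1{\log a_N}\sum_{n=1}^N\frac{f(T^nx)}{a_n}=\int f\,d\wh\nu .$$
\item[(ii)] Let $\wh q_i$ be the denominators of the ambient rotation. If for some $\ep>0$ we have $\log\wh n_i=O((\log\wh q_i)^{1-\ep})$, then \eqref{eq:ordertwo} holds as well.
\end{enumerate}
\end{main}

After summation by parts, (i) is \eqref{eq:ordertwo} with scales measured by $\log a_n$ in place of $\log n$. The condition in (ii) holds for almost every ambient angle, and does not involve the $n_i$.

For the next two theorems we fix $\pi$ of genus at least two. We say that something holds for {\em typical} $(\lambda,\vp)$ if it holds for almost every $\lambda$ and almost every $\vp\in\lambda^\perp$.

\begin{main}[Order-two theorem over interval exchanges]\label{t:B}
There is a random variable $\LL\ge0$ of mean one, depending only on the Rauzy class, with the following property. For typical $(\lambda,\vp)$ put
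$$a_n=\sum_{0\le j<n}\Leb\{x:\ |S_j\vp(x)|\le 1/2\}.$$
Then for every $F\in L^1(I\times\R)$, at almost every point:
\begin{enumerate}
\item[(i)] the order-two ergodic theorem \eqref{eq:ordertwo} holds for $T_\vp$ and $F$;
\item[(ii)] for every bounded continuous $\beta:\R\to\R$,
$$\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\beta\Bigl(\frac{S_nF}{a_n}\Bigr)\frac1n=\E\,\beta\Bigl(\LL\int F\Bigr);$$
\item[(iii)] if $\int F>0$, both $a_n$ and $S_nF$ are $n^{1-\theta+o(1)}$.
\end{enumerate}
\end{main}

By (iii), the return times form a fractal set of integers of dimension $1-\theta$. Part (ii) is a pathwise counterpart of the Darling--Kac theorem. Our last result concerns invariant measures which need not be absolutely continuous.

\begin{main}[Infinite measure unique ergodicity]\label{t:C}
Suppose that $\theta^2+\theta<1$, as is the case in genus two. For typical $(\lambda,\vp)$, every $T_\vp$-invariant Borel measure $\mu$ such that $\mu(I\times[-Y,Y])=O(Y)$ as $Y\to\infty$ is a multiple of Lebesgue measure.
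\end{main}

Some growth condition is necessary (Example \ref{ex:closed}). We do not classify all locally finite invariant measures, and we do not know whether the restriction on $\theta$ can be removed.

\subsection{Outline of this paper}
Theorem \ref{t:A} is proved in \S\ref{s:rot}, independently of the rest. The other two theorems take four steps.

$(1)$ The diagram below level $n$ determines the graph of the cocycle along a tower of level $n$ only up to a linear function. The slope of that function is decided by the higher levels, and is a random variable with a bounded density (\S\ref{ss:drift}).

$(2)$ Averaging over the slope bounds an exponential sum along a long orbit by sums along much shorter ones. Iteration gives square-root cancellation (\S\ref{ss:sqrt}).

$(3)$ This yields a local time, which approximates ergodic sums with a power saving. The local time is equivariant for the Teichm\"uller flow, so Theorem \ref{t:B} follows from Birkhoff's theorem for that flow (\S\S\ref{s:local}, \ref{s:two}).

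$(4)$ An arbitrary invariant measure might live on the few levels where the approximation fails. A count of collisions, again by $(1)$, rules this out (\S\ref{s:meas}).

\subsection{Comparison with other papers in the literature}
The average in Theorem \ref{t:A}(i) goes back to Chung and Erd\H os \cite{CE} for Markov chains; see \cite{ADF} for pointwise dual ergodic maps. The derivation of an order-two theorem from a scaling flow is Fisher's idea \cite{F}. For abelian extensions, ergodic sums have been described for horocycle flows \cite{LS}, for quadratic and badly approximable rotations \cite{ADDS,ABN}, and for translation flows when a pseudo-Anosov map lifts to the cover \cite{ACRT}. Locally finite measures are classified in \cite{ANSS,Tu} for certain extensions of rotations and for skew products of periodic type. In none of these settings does the cocycle grow exponentially under renormalization.

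When it does, the question studied has been ergodicity: see \cite{CR,ABT} for step functions with generic discontinuities, \cite{CF} for exchanges of periodic type, and \cite{FU} for nonergodic examples. For us ergodicity is a by-product. The content of Theorems \ref{t:B} and \ref{t:C} is the asymptotic law and the exclusion of singular measures, neither of which follows from ergodicity.

The H\"older cocycle of \S\ref{ss:drift} is Bufetov's \cite{Bu}. Averaging over a slope is the idea of Marstrand's projection theorem in Kaufman's proof \cite{K}, the passage to shorter sums is Gallagher's lemma \cite{G}, and the Fourier approach to local times is Berman's \cite{Be}. We assume familiarity with Rauzy--Veech induction \cite{V,Y}.

\section{Nested circle rotations}\label{s:rot}

\subsection{The towers}
At level $i\ge0$ the ambient diagram has two towers $\wh U_i,\wh U_{i-1}$, stacked by the rule
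$$\wh U_{i+1}=\wh U_{i-1}\wh U_i^{\,\wh n_i}\quad(i\text{ even}),\qquad \wh U_{i+1}=\wh U_i^{\,\wh n_i}\wh U_{i-1}\quad(i\text{ odd}).$$
Their heights satisfy $\wh q_{i+1}=\wh n_i\wh q_i+\wh q_{i-1}$, with $\wh q_{-1}=\wh q_0=1$. The subdiagram keeps $n_i$ consecutive copies of $\wh U_i$ out of the $\wh n_i$; we call them a {\em run}. Its path space $B$ has a unique invariant probability $\nu$. The induced map $T_B$ is a rotation, with towers $U_i$ of heights $q_i$ given by the same rules with $n_i$ for $\wh n_i$. The tower map is conservative and ergodic \cite{FT}.

Each $T_B$-orbit is a Sturmian concatenation of copies of $U_{i+1}$ and of {\em free} copies of $U_i$. The free copies are the rarer ones, so no two of them are adjacent. On $B$ we write $s_n=S_n1_B$ and $Y_n=s_n/a_n$. Thus $\int Y_n\,d\nu=1$, and $a_n$ increases from $1$ to $\infty$ by steps of at most $1$.

\begin{lem}\label{l:bounded}
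Let $\wh q_i\le n<\wh q_{i+1}$ and $k=\min(n_i,\lfloor n/\wh q_i\rfloor)$. Then $s_n\le13kq_i$ and $a_n\ge kq_i/12$. In particular the $Y_n$ are uniformly bounded.
\end{lem}
\begin{proof}
A time interval of length $n$ meets at most two copies of $U_{i+1}$, and hence at most three free copies of $U_i$. In each of the former it makes at most $q_{i-1}+4kq_i$ visits to $B$. This gives the first bound.

The runs carry a proportion at least $n_iq_i/(q_{i+1}+q_i)\ge1/3$ of $\nu$. Cut each run into groups of $k$ consecutive copies and a remainder; the groups make up at least half of the run. A group lasts for time $k\wh q_i\le n$ and contains $kq_i$ visits. So the mean of $s_n$ over a group is at least $kq_i/2$.
\end{proof}

\begin{lem}\label{l:average}
With an absolute constant $C$, for all $n,M\ge1$,
$$\Bigl\|\frac1M\sum_{0\le j<M}Y_n\circ T_B^j-1\Bigr\|_{L^1(\nu)}\le C(a_n/M)^{1/2}.$$
\end{lem}
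\begin{proof}
Let $D=\sup s_n\le Ca_n$. We use the stages of the additive continued fraction. Stage $(i,k)$, where $1\le k\le n_i$, has a {\em short} tower $U_i$ and a {\em long} tower $U_{i-1}U_i^k$ or $U_i^kU_{i-1}$, of height $p=kq_i+q_{i-1}$. The values of $p$ start at $2$ and at most double from one stage to the next. We choose a stage with $\sqrt{DM}\le p\le2\sqrt{DM}$.

Let $E$ consist of the top floor of the long tower, the top floor of the last short tower in each run, and the top floor of each free copy of $U_i$. Then $\nu(E)\le3/q_{i+1}\le3/p$. The number $s_n(x)$ is determined by the first $D$ return times of $x$ to $B$. Suppose that $x,\dots,T_B^{D-1}x$ avoid $E$. Then these returns take place inside the long tower, or inside a string of short towers spaced exactly $\wh q_i$ apart. In both cases the return times depend only on the floor containing $x$. So there is a function $0\le s'\le D$, constant on floors, which equals $s_n$ off a set of measure $3D/p$.

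Let $b_1,b_2$ be the sums of $s'-\int s'$ over the two towers, so $|b_j|\le Dp$. An orbit passes through the towers in a Sturmian sequence, in any finite piece of which the count of a letter differs from its expected value by at most $1$. Hence every $T_B$-ergodic sum of $s'-\int s'$ is bounded by $|b_1-b_2|+2Dp\le4Dp$. The norm to be estimated is therefore at most $C(D/p+p/M)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:A}}
We have $s_n\circ T_B\ge s_n-1$, and $s_n\circ T_B$ has the same integral as $s_n$. So $\|Y_n\circ T_B^j-Y_n\|_1\le2j/a_n$. For $m\le n$ it follows that
$$\mathrm{Cov}(Y_m,Y_n)=\int(Y_m\circ T_B^j-1)\,Y_n\,d\nu+O(j/a_n).$$
Averaging over $j<M=\lceil a_m^{1/3}a_n^{2/3}\rceil$ and using both lemmas,
\begin{equation}\label{eq:cov}
|\mathrm{Cov}(Y_m,Y_n)|\le C(a_m/a_n)^{1/3}.
\end{equation}

Consider weights $0\le d_n\le1$ with $D_N=\sum_{n\le N}d_n\to\infty$, and suppose that for some $\ep>0$,
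\begin{equation}\label{eq:weights}
\sum_{m\le n}d_m(a_m/a_n)^{1/3}=O(1+D_n^{1-\ep}).
\end{equation}
By \eqref{eq:cov} the variance of $D_N^{-1}\sum_{n\le N}d_nY_n$ is $O(D_N^{-\ep})$, if as we may $\ep\le 1$. So these averages tend to $1$ almost surely along the first times at which $D_N\ge k^{2/\ep}$. As the $Y_n$ are bounded, they tend to $1$ along all $N$. Moving the starting point along its orbit changes $S_n1_B$ by a bounded amount, so this holds almost everywhere on the tower. Hopf's theorem then gives
\begin{equation}\label{eq:weighted}
\frac1{D_N}\sum_{n\le N}d_n\frac{S_nf}{a_n}\to\int f\,d\wh\nu,\qquad \frac{S_nf}{a_n}=O(1).
\end{equation}

For (i) take $d_n=1-a_n/a_{n+1}$. Then $D_N\sim\log a_N$, and the sum in \eqref{eq:weights} is bounded. Since
$$\sum_{n=1}^N\frac{f\circ T^{n-1}}{a_n}=\sum_{n=1}^{N-1}d_n\frac{S_nf}{a_n}+\frac{S_Nf}{a_N},$$
the claim is \eqref{eq:weighted} at the point $Tx$.

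For (ii) take $d_n=1/n$. Let $\wh q_j\le m<\wh q_{j+1}$ and $\wh q_i\le n<\wh q_{i+1}$. Lemma \ref{l:bounded} gives $a_m/a_n\le Cq_{j+1}/q_i$, and $q_{l+2}\ge2q_l$ for all $l$. So the sum in \eqref{eq:weights} is at most $C\max_{j\le i}(1+\log\wh n_j)$, and the hypothesis gives \eqref{eq:weights}. \qed

\begin{rem}\label{r:edges}
If the $n_i$ are bounded, the kept edges may be chosen arbitrarily. One takes $k=1$ in Lemma \ref{l:bounded} and uses only the stages $(i,n_i)$ in Lemma \ref{l:average}. The constants then depend on $\sup n_i$.
\end{rem}

\section{Exponential sums over interval exchanges}\label{s:exp}

\subsection{The diagram}
Fix a loop at $\pi$ in the Rauzy diagram whose matrix is positive. Let $\Omega$ be the set of zippered rectangles $X=(\lambda,\tau)$ over $\pi$, with base $I$ and area one, whose past Rauzy path ends with this loop. It is a cross-section for the Teichm\"uller flow $g_t=\mathrm{diag}(e^t,e^{-t})$. The return map preserves an ergodic probability measure in the Lebesgue class, and the return time is integrable \cite{V,Y}.

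The visits to $\Omega$ give decreasing horizontal intervals $I^{(n)}\subseteq X$, $n\in\Z$, with $I^{(0)}=I$. Over $I^{(n)}$ the surface consists of $d$ rectangles, with bases $I^{(n)}_a$, widths $\lambda^{(n)}_a$ and heights $r^{(n)}_a$. The order in which the rectangles of one level cross those of the preceding level defines a two-sided ordered Bratteli diagram. A vertical segment from the bottom to the top of a rectangle is a {\em tower arc} of that level. A vector $u\in\R^d$ of values on the tower arcs of level $0$ determines, by additivity, vectors $u^{(n)}$ for all $n\in\Z$. We write $r=r^{(0)}$ and $H_n=\max_ar_a^{(n)}$.

We use three standard facts, valid for almost every $X$.
\begin{enumerate}
\item[(R1)] We have $r^{(n)}_a\ge H_n/C$, since the loop is positive. As $|n|\to\infty$, $(\log H_n)/n$ has a positive limit.
\item[(R2)] Let $\F_n$ be the $\sigma$-algebra generated by the direction of the suspension vector $\tau^{(n)}$. It determines the diagram below level $n$. Given $\F_n$, the normalized vector $\lambda^{(n)}$ has density proportional to $(r^{(n)}\cdot\lambda)^{-d}$ on the simplex \cite{V}. By (R1) this density is bounded.
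\item[(R3)] The first two Lyapunov exponents are simple and positive \cite{Fo,AV}. The first Oseledets line is $\R r$. The second, $E_2$, lies in $\lambda^\perp$, and $|v^{(n)}|=H_n^{\theta+o(1)}$ as $n\to\pm\infty$ for $0\ne v\in E_2$. There are $0\le\theta'<\theta$ and a complement $E'$ of $E_2$ in $\lambda^\perp$ on which $|u^{(n)}|\le H_n^{\theta'+o(1)}$ as $n\to+\infty$. The plane $\R r\oplus E_2$ is defined by decay rates as $n\to-\infty$, so its image at level $n$ is $\F_n$-measurable.
\end{enumerate}

Our estimates will involve lengths and frequencies. We write $U\lsim V$ if for every $\ep>0$ we have $U\le C_\ep M^\ep V$, where $M$ is the largest of the lengths and frequencies concerned and their reciprocals. The constant may depend on $X$, on the cocycle and on the test functions, but not on the orbit segment.

By (R1), $H_{n+1}/H_n\lsim1$. Removing tower arcs from the highest level downwards, we obtain:
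\begin{enumerate}
\item[(R4)] Every orbit segment of length at most $L$ is a union of tower arcs of levels with $H_n\le CL$, and the number of level $n$ is $\lsim1$.
\end{enumerate}
The same holds for orbit segments of $T$, using levels $n\ge0$. Together with (R3) this gives Zorich's bounds \cite{Z}: $|S_Lu|\lsim L^\theta$ for $u\in\lambda^\perp$, and $|S_Lu|\lsim L^{\theta'}$ for $u\in E'$. The first bound also holds for $w-\int w$, where $w$ is the indicator of a floor of a $T$-tower of some level $m\ge0$, because that function induces a vector of mean zero at level $m$.

\subsection{Two cocycles and their slopes}\label{ss:drift}
Fix a nonconstant $\psi\in\R^d$ and let $\vp=\psi-\psi\cdot\lambda$, a function of mean zero. Write $\vp=v+v'$ with $v\in E_2$ and $v'\in E'$. For almost every pair $(X,\psi)$ we have $v\ne0$. By Fubini's theorem it is enough to prove Theorems \ref{t:B} and \ref{t:C} for almost every $X$ with $v\ne0$. We treat two cocycles $\Phi(p,t)$ together.

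\smallskip
{\em The discrete case.} Time is $\Z$, with counting measure. Points are $p\in I$, with $p_t=T^tp$, and $\Phi(p,t)=S_t\vp(p)$. Levels are $n\ge0$; tower arcs of level $n$ again have length comparable to $H_n$. The {\em weight} $w$ is $1$ or the indicator of a floor. Lengths are at least $1$, and frequencies are bounded by an arbitrary constant.

\smallskip
{\em The continuous case.} Time is $\R$. Points are $p\in X$, and $p_t$ is the vertical flow. The weight is $w=1$. The cocycle $\Phi$ takes the value $v^{(n)}_a$ on tower arcs of level $n$ and type $a$, and is extended to all segments by (R4), the series converging by (R3). This is Bufetov's cocycle \cite{Bu}. Up to a scalar it depends only on the surface, and it is equivariant for $g_t$.

\smallskip
In both cases $|\Phi(p,t)|\lsim L^\theta$ for $0\le t\le L$. Let $\sigma_n$ be the difference between the largest and smallest of the $d$ {\em slopes} $\Phi(\gamma)/|\gamma|$ of tower arcs $\gamma$ of level $n$. A convex combination of these slopes is the mean of the cocycle, which is zero. So by (R3),
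\begin{equation}\label{eq:sigma}
\sigma_n=H_n^{\theta-1+o(1)}\qquad(|n|\to\infty).
\end{equation}

\begin{lem}[The slope is random]\label{l:drift}
Fix a level $n$; in the continuous case use units in which $H_n=\sigma_n=1$. Along each tower arc of level $n$ the cocycle has, up to sign, the form $\Psi(t)-ct$ with $\Psi$ an $\F_n$-measurable function. The number $c$ lies in an $\F_n$-measurable interval $J$ of length $\sigma_n$, and its conditional density given $\F_n$ is at most $C/\sigma_n$.
\end{lem}
\begin{proof}
In the discrete case let $\Psi$ be the sums of $\psi$ and $c=\psi\cdot\lambda$. In the continuous case choose, $\F_n$-measurably, a vector at level $n$ in the plane of (R3) whose slopes have oscillation $1$. Let $\Psi$ be its cocycle, defined as above. The cocycle of $r$ is time, so $\pm\Phi=\Psi-ct$ for some $c$.

Let $s_a$ be the slopes of $\Psi$ and $J$ their convex hull. Since $\Phi$ has mean zero, $c=\sum_am_as_a$, where $m_a$ is the measure of the $a^{\text{th}}$ tower. By (R1) and (R2) the vector $(m_a)$ has bounded conditional density on the simplex. A linear function of oscillation $\sigma_n$ on the simplex carries such a density to one bounded by $C/\sigma_n$.
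\end{proof}

\subsection{Square-root cancellation}\label{ss:sqrt}
Write $e(y)=e^{2\pi iy}$. For the orbit segment $\gamma=\{p_t:0\le t<|\gamma|\}$ define
$$A_\gamma(\xi)=\int_0^{|\gamma|}w(p_t)\,e(\xi\Phi(p,t))\,dt,\qquad Q(\gamma,\Xi)=\frac1\Xi\int_{\Xi\le|\xi|\le2\Xi}|A_\gamma(\xi)|^2d\xi .$$
At frequency $\Xi$ the phase stays coherent for a time of about $\Xi^{-1/\theta}$. The next theorem says that pieces of that length add up as if they were independent.

\begin{theo}[Square-root cancellation]\label{t:sqrt}
Almost surely, for every weight and all orbit segments with $|\gamma|\le L$,
$$Q(\gamma,\Xi)\lsim L\,\Xi^{-1/\theta}.$$
\end{theo}
\begin{proof}
{\em Step 1: passing to shorter segments.} Let $\gamma$ be a tower arc of level $n$, at or above the level of $w$. Let $\Xi=2^j/(\sigma_nH_n)$ with $j\ge0$, and let $h=1/(4\Xi\sigma_n)\le H_n$. In the discrete case $h\ge1$ except for finitely many $(n,j)$, which we may ignore.

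For a finite complex measure $f$ on $\R$, Plancherel's theorem gives Gallagher's inequality
$$\int_\R|f([s,s+h))|^2ds=\int_\R|\wh f(\beta)|^2\frac{\sin^2\pi h\beta}{\pi^2\beta^2}\,d\beta\ge\frac{4h^2}{\pi^2}\int_{|\beta|\le1/(2h)}|\wh f(\beta)|^2d\beta .$$
Apply it to $f=w\,e(\xi(\Psi(t)-ct))\,dt$ on $\gamma$, with $c$ the actual slope. Replacing $c$ by $c'\in J$ turns $A_\gamma(\xi)$ into $\wh f(\xi(c'-c))$, and $|\xi(c'-c)|\le1/(2h)$ when $|\xi|\le2\Xi$. Only a set of $s$ of length $O(H_n)$ contributes. Integrating over $c'$ and $\xi$, Lemma \ref{l:drift} gives
$$\E\bigl(Q(\gamma,\Xi)\mid\F_n\bigr)\le C\,\frac{H_n}h\sup_{|\gamma'|\le2h}Q(\gamma',\Xi)$$
in the units of that lemma. The left side does not depend on $c$, while the right side is evaluated at the actual $c$.

The probability that $Q(\gamma,\Xi)$ exceeds $(1+|n|+j)^3$ times its conditional mean is at most $(1+|n|+j)^{-3}$, which is summable. There are countably many weights. So almost surely, with finitely many exceptions for each weight,
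\begin{equation}\label{eq:rec}
Q(\gamma,\Xi)\le C(1+|n|+j)^3\,\frac{H_n}h\sup_{|\gamma'|\le2h}Q(\gamma',\Xi).
\end{equation}
This inequality does not depend on the units.

{\em Step 2: iteration.} For $0\le\kappa\le1/\theta$ consider the statement
\begin{equation}\tag{$P_\kappa$}
Q(\gamma,\Xi)\lsim L^2(\Xi L^\theta)^{-\kappa}\qquad\text{whenever }|\gamma|\le L .
\end{equation}
It is trivial for $\kappa=0$, and for any $\kappa$ it is trivial in the range $\Xi L^\theta\lsim1$. We claim that $(P_\kappa)$ implies $(P_{\kappa'})$ with $\kappa'=1+(1-\theta)\kappa$.

For $\gamma$ and $\Xi$ as in Step 1, put $R=\Xi H_n^\theta$. By \eqref{eq:sigma}, $h$ equals $H_n/R$ up to factors $M^\ep$, and so $\Xi h^\theta$ equals $R^{1-\theta}$. Then \eqref{eq:rec} gives
$$Q(\gamma,\Xi)\lsim H_nh\,(\Xi h^\theta)^{-\kappa}\lsim H_n^2R^{-\kappa'}.$$
Every other frequency band is either in the trivial range or covered by two of these bands. So $(P_{\kappa'})$ holds for tower arcs. For a general segment, (R4) and Minkowski's inequality give
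$$Q(\gamma,\Xi)^{1/2}\le C_\ep\sum_{H_n\le CL}\max(H_n^{\pm\ep},\Xi^{\pm\ep})\,H_n^{1-\theta\kappa'/2}\,\Xi^{-\kappa'/2}\lsim L\,(\Xi L^\theta)^{-\kappa'/2},$$
since $1-\theta\kappa'/2\ge1/2$. This proves the claim.

The iterates of $0$ under $\kappa\mapsto\kappa'$ increase to $1/\theta$. As $\lsim$ allows a factor $M^\ep$, we obtain $(P_{1/\theta})$, which is the theorem.
\end{proof}

With $R=\Xi L^\theta\ge1$ and $|\gamma|\le L$, the theorem implies
\begin{equation}\label{eq:band}
\int_{\Xi\le|\xi|\le2\Xi}|A_\gamma|^2\lsim L^{2-\theta}R^{1-1/\theta}\le L^{2-\theta}R^{-(1-\theta)}.
\end{equation}
Summing over dyadic bands, and using $|A_\gamma|\le L$ for $|\xi|\le L^{-\theta}$,
\begin{equation}\label{eq:energy}
\int|A_\gamma|^2\lsim L^{2-\theta}.
\end{equation}
The integral is over $\R$ in the continuous case, and over any fixed bounded interval in the discrete case.

\section{Local time}\label{s:local}

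By \eqref{eq:energy} the occupation measure of Bufetov's cocycle along any segment has a density in $L^2$. We need the value of this density at one particular level, that of the starting point.

\begin{defi}
Let $\KK(A)$ be the class of continuous functions with $|k(y)|\le A/(1+y^2)$ whose Fourier transform vanishes outside $[-A,A]$. Write $k_\Xi(y)=\Xi\,k(\Xi y)$. We fix two functions of this kind. The first, $K$, is an even Schwartz function with $K\ge0$, $\wh K\ge0$ and $\int K=1$. The second, $P$, is comparable to $1/(1+y^2)$ and has integral one; an average of two translates of the Fej\'er kernel will do.
\end{defi}

By Fourier inversion, the Cauchy--Schwarz inequality and \eqref{eq:energy}, if $J_1,J_2$ are time intervals of length at most $h$, then
\begin{equation}\label{eq:pairs}
\int_{J_1}\int_{J_2}P_\Xi\bigl(\Phi(p,t)-\Phi(p,s)\bigr)\,dt\,ds\lsim h^{2-\theta}.
\end{equation}
In the continuous case this is uniform in $\Xi$.

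\begin{lem}\label{l:own}
Let $k\in\KK(A)$ have integral zero, and suppose $R=\Xi L^\theta\ge1$. Then, uniformly in $k$,
$$\int\Bigl|\int_0^Lw(p_t)\,k_\Xi(\Phi(p,t))\,dt\Bigr|\,dp\lsim L^{1-\theta}R^{-(1-\theta)^2/2}.$$
\end{lem}
\begin{proof}
Call the inner integral $D(p)$. Let $h=LR^{-(1-\theta)}$, rounded up in the discrete case. By invariance of $dp$ it is enough to bound $h^{-1}\int_0^h|D(p_s)|\,ds$ for each $p$. Put
$$G(y)=\int_0^Lw(p_t)\,k_\Xi(\Phi(p,t)-y)\,dt .$$
Then $D(p_s)$ is the same integral over $[s,s+L)$, with $y=\Phi(p,s)$. It differs from $G(\Phi(p,s))$ by integrals over parts of $[0,h)$ and $[L,L+h)$. Since $|k|\le CP$, by \eqref{eq:pairs} these contribute $\lsim h^{1-\theta}=L^{1-\theta}R^{-(1-\theta)^2}$.

The hypotheses give $|\wh k(\xi)|\le C|\xi|^{1/2}$. So by \eqref{eq:band}, with a sum over dyadic $R'$,
$$\|G\|_2^2\lsim L^{2-\theta}\sum_{1\le R'\le 2AR}\frac{R'}R\,(R')^{-(1-\theta)}\lsim L^{2-\theta}R^{-(1-\theta)}.$$
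The spectrum of $G$ lies in $[-A\Xi,A\Xi]$. Hence $G$ is reproduced by a dilate of a fixed Schwartz function, and $|G|\le C|G|*P_\Xi$. By the Cauchy--Schwarz inequality and \eqref{eq:energy},
$$\frac1h\int_0^h|G(\Phi(p,s))|\,ds\lsim\frac1h\,\|G\|_2\,h^{1-\theta/2}\lsim L^{1-\theta}R^{-(1-\theta)^2/2}.\qedhere$$
\end{proof}

From now on $\Phi$ denotes the continuous cocycle, and we write $S_j\vp$ for the discrete one. Lemma \ref{l:own} applies to $K_{\Xi'}-K_\Xi$ for $\Xi\le\Xi'\le2\Xi$. Summing over dyadic frequencies, we may make the following definition.

\begin{defi}
The {\em local time} of $\Phi$ and its mean are
$$\ell_L(p)=\lim_{\Xi\to\infty}\int_0^LK_\Xi(\Phi(p,t))\,dt\quad\text{in }L^1(X),\qquad a(L)=\int_X\ell_L\,dp .$$
\end{defi}

Clearly $\ell_L\ge0$, and $\ell_L\le\ell_{L'}$ for $L\le L'$.

\begin{lem}\label{l:mean}
The function $a$ is positive and continuous, $a(2L)\le8a(L)$, and $a(L)=L^{1-\theta+o(1)}$ as $L\to\infty$.
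\end{lem}
\begin{proof}
Fix $\Xi$. Put $u(t)=\int K_\Xi(\Phi(p,t))\,dp\ge0$ and $a^\Xi(L)=\int_0^Lu$. With $\gamma$ the segment of length $L$ starting at $p$, let
$$b(L)=\iint\wh K(\xi/\Xi)\,|A_\gamma(\xi)|^2\,d\xi\,dp=2\int_0^L(L-t)u(t)\,dt .$$
The second formula gives $b(L)\le2La^\Xi(L)\le b(2L)$. The first shows that $\sqrt b$ is subadditive, so $b(4L)\le16b(L)$. Hence $a^\Xi(2L)\le8a^\Xi(L)$.

By \eqref{eq:energy}, $b(L)\lsim L^{2-\theta}$. Let $W\lsim L^\theta$ bound $|\Phi|$ on segments of length at most $L$. Then $|A_\gamma(\xi)|\ge L/2$ for $|\xi|\le1/(6W)$, so $b(L)\ge L^2/(CW)$ for large $\Xi$. Finally \eqref{eq:pairs}, applied to $[0,h]$ and $[L,L+2h]$, gives $a^\Xi(L+h)-a^\Xi(L)\lsim h^{1-\theta}$ uniformly in $\Xi$. Now let $\Xi\to\infty$.
\end{proof}

For $p\in X$ let $x(p)\in I$ be the foot of the tower arc of level $0$ through $p$. The image of $dp$ under this map is $r(x)\,dx$, which is comparable to $dx$.

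\begin{theo}[Ergodic sums and local time]\label{t:local}
There is $\eta>0$ with the following property. Let $F(x,y)=w(x)\chi(y)$, where $w$ is a weight and $\chi\in\KK(A)$. Then for each $y\in\R$, as $L\to\infty$,
$$\int_X\Bigl|S_LF(x(p),y)-\ell_L(p)\int F\Bigr|\,dp=O(L^{1-\theta-\eta}).$$
Moreover $a_n\sim a(n)$.
\end{theo}
\begin{proof}
Let $\Xi=L^{\delta-\theta}$, where $\delta>0$ is small in terms of $\theta$ and $\theta'$. Call a quantity {\em negligible} if it is $O(L^{1-\theta-\eta})$ for some $\eta>0$ depending only on $\theta,\theta',\delta$. We make four replacements.

First apply the discrete case of Lemma \ref{l:own} to $\chi(y+\cdot)-(\int\chi)K$ at frequency $1$, and then to differences of dilates of $K$ at dyadic frequencies between $\Xi$ and $1$. With an error negligible in $L^1$, this replaces $S_LF(x,y)$ by
$$\Bigl(\int\chi\Bigr)\sum_{0\le j<L}w(T^jx)K_\Xi(S_j\vp(x)).$$

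Second, cut the sum into blocks of length about $L^{1/2}$. On a block the sum of $w-\int w$ is $\lsim L^{\theta/2}$, and $K_\Xi(S_j\vp)$ is $O(\Xi)$ and varies by $\lsim\Xi^2L^{\theta/2}$. So $w$ may be replaced by $\int w$ with a uniform error
\begin{equation}\label{eq:blocks}
\lsim\Xi L^{(1+\theta)/2}+\Xi^2L^{1+\theta/2},
\end{equation}
which is negligible. We are left with $(\int F)D_L(x)$, where $D_L=\sum_{0\le j<L}K_\Xi(S_j\vp)$.

Third, the vertical flow from $x=x(p)$ returns to $I$ for the $j^{\text{th}}$ time at time $t_j=S_jr(x)$, and $\Phi(x,t_j)=S_jv(x)$. For $j\le L$ we have $|t_j-j|\lsim L^\theta$, because $r-1\in\lambda^\perp$. Hence for $j\le t\le j+1$,
$$|S_j\vp(x)-\Phi(p,t)|\lsim L^{\theta'}+L^{\theta^2}.$$
So $D_L(x(p))$ differs from $\int_0^LK_\Xi(\Phi(p,t))\,dt$ by $\lsim\Xi+L\,\Xi^2(L^{\theta'}+L^{\theta^2})$, which is negligible.

Fourth, the continuous case of Lemma \ref{l:own} replaces this last integral by $\ell_L(p)$. This proves the estimate.

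The last two steps show that $\int D_L\,r\,dx-a(L)$ is negligible. For $i\le L^{1/2}$ the difference $D_L\circ T^i-D_L$ is uniformly bounded by \eqref{eq:blocks}. So in $\int D_L\cdot(r-1)\,dx$ we may replace $r-1$ by its ergodic average of length $\lceil L^{1/2}\rceil$, which is $\lsim L^{(\theta-1)/2}$. As $D_L\le CL\,\Xi$, that integral is negligible. Therefore
$$\sum_{0\le j<n}\int\chi(S_j\vp)\,dx=\Bigl(\int\chi+o(1)\Bigr)a(n).$$
The indicator of $[-\frac12,\frac12]$ lies between functions of the classes $\KK(A)$ whose integrals are arbitrarily close to $1$, namely Selberg's \cite{Va}. Hence $a_n\sim a(n)$.
\end{proof}

\section{The order-two ergodic theorem}\label{s:two}

\begin{proof}[Proof of Theorem \ref{t:B}]
Let $\mathcal M$ be the space of pairs $(X,p)$, with the Masur--Veech measure on surfaces and area on the fibers. It is a component of a stratum with one more marked point, so $g_t$ is mixing on it \cite{V2}. For $0<\ep<\log2$ define on $\mathcal M$
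$$\LL=\frac{\ell_1(p)}{a(1)},\qquad\LL_\ep^-=\frac{\ell_1(p)}{a(e^\ep)},\qquad\LL^+_\ep=\frac{\ell_{e^\ep}(p)}{a(1)}.$$
These do not depend on the scalar chosen for $\Phi$. They are measurable, being limits in measure of measurable functions. We have $\LL^-_\ep\le\LL\le\LL^+_\ep$ and $\int\LL=1$. By Lemma \ref{l:mean} and dominated convergence, $\LL^\pm_\ep\to\LL$ in $L^1(\mathcal M)$ as $\ep\to0$.

The map $g_t$ divides vertical lengths by $e^t$. So by equivariance of $\Phi$,
$$\LL(g_t(X,p))=\ell_{e^t}(p)/a(e^t),$$
and similarly for $\LL^\pm_\ep$.

Let $\ep$ be rational. For almost every $X\in\Omega$ there is an $s$ such that, for almost every $p$, the point $z=g_s(X,p)$ is Birkhoff generic for $g_\ep$, with respect to our three functions and their distributions. Put $L_k=e^{s+k\ep}$ and $z_k=g_{k\ep}z$. By Theorem \ref{t:local}, Lemma \ref{l:mean} and the Borel--Cantelli lemma, for $F$ as in that theorem, each $y$ and almost every $p$,
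\begin{equation}\label{eq:along}
\frac{S_{L_k}F(x(p),y)}{a(L_k)}=\LL(z_k)\int F+o(1).
\end{equation}

Let $F_0(x,y)=P(y)>0$. We have $\LL(z_k)\ge1/2$ for a set of $k$ which has a positive density. Along that set $S_{L_k}F_0\to\infty$, so $T_\vp$ is conservative, and $S_{L_k}F/S_{L_k}F_0\to\int F$. By Hopf's theorem the limit of $S_nF/S_nF_0$ exists for every $F\in L^1$, and is the conditional expectation of $F/F_0$, for the measure $F_0\,dx\,dy$, on the invariant sets. The functions $w(x)\chi(y)$ span a dense subspace of $L^1$. So for every $F\in L^1$, almost everywhere,
$$S_nF=\Bigl(\int F+o(1)\Bigr)S_nF_0 .$$
It is therefore enough to prove (i)--(iii) for $F_0$, and with $a(n)$ in place of $a_n$.

For $L_k\le n\le L_{k+1}$, monotonicity, \eqref{eq:along} and Lemma \ref{l:mean} give
$$\LL^-_\ep(z_k)-o(1)\le\frac{S_nF_0}{a(n)}\le\LL^+_\ep(z_k)+o(1).$$
The sum of $1/n$ over this range tends to $\ep$. So every limit point of the averages in (i) lies between $\int\LL_\ep^-$ and $\int\LL^+_\ep$. Letting $\ep\to0$ proves (i). The same inequalities squeeze the distribution functions, which proves (ii).

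Finally $\LL^+_\ep(z_k)=o(k)$, while consecutive indices with $\LL(z_k)\ge1/2$ differ by $o(k)$. As $S_nF_0$ is increasing, (iii) follows from Lemma \ref{l:mean}.
\end{proof}

\section{Invariant measures of linear growth}\label{s:meas}

\subsection{Collisions}
We work in the discrete case. For $0\le n<N$, a tower arc $\gamma$ of level $N$ is a concatenation of tower arcs of level $n$. These correspond to paths $e$ in the diagram from level $n$ to level $N$. Let $t_e$ be the time at which the arc $e$ starts, and $y_e$ the sum of $\vp$ along $\gamma$ up to that time. Let $Z_{n,N}$ be the number of ordered pairs $e\ne e'$, in a common tower arc, with $|y_e-y_{e'}|\le1$.

\begin{lem}\label{l:coll}
Almost surely, $Z_{n,N}\lsim H_N^{2-\theta}H_n^{-2}$.
\end{lem}
\begin{proof}
By Lemma \ref{l:drift}, a given pair collides with probability at most $C/(\sigma_N|t_e-t_{e'}|)$, conditionally on $\F_N$. The times $t_e$ lie in $[0,CH_N]$ and are $H_n/C$ apart. Hence
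$$\E(Z_{n,N}\mid\F_N)\le C\sigma_N^{-1}H_NH_n^{-2}\log(CH_N).$$
By Markov's inequality and the Borel--Cantelli lemma, $Z_{n,N}$ is at most $N^3$ times this, with finitely many exceptions. Now use \eqref{eq:sigma}.
\end{proof}

\subsection{Proof of Theorem \ref{t:C}}
Let $F(x,y)=w(x)\chi(y)$, where $w$ is the indicator of a floor and $\chi$ is a Schwartz function with compact spectrum and integral zero. We claim that $\int F\,d\mu=0$.

Take a large level $n$, and write $H=H_n$ and $Y=H^{\theta+\ep}$. In this proof $\lesssim$ denotes inequality up to a factor $CH^{O(\ep)}$. Let $\mu_{n,a}=\mu(I^{(n)}_a\times\cdot\,)$, a measure on $\R$. Let $G_a(y)$ be the sum of $F$ along the tower arc of type $a$, started at height $y$. By invariance,
$$\int F\,d\mu=\sum_a\int G_a\,d\mu_{n,a}.$$
The sums of $\vp$ along such an arc are at most $Y/2$. So the images of $I_a^{(n)}\times[-Y',Y']$ up the tower are disjoint subsets of $I\times[-2Y',2Y']$ for $Y'\ge Y$, and the growth condition gives
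\begin{equation}\label{eq:mass}
\mu_{n,a}([-Y',Y'])\le CY'/H\qquad(Y'\ge Y).
\end{equation}
As $\chi$ decays rapidly, the range $|y|>Y$ contributes $o(1)$ as $n\to\infty$.

The spectrum of $G_a$ lies in a fixed interval, so $\sum_{k\in\Z}\sup_{[k,k+1]}|G_a|^2\le C\|G_a\|_2^2$. Let $m_a$ be the vector with entries $\mu_{n,a}([k,k+1))$, $|k|\le Y+1$. Then
\begin{equation}\label{eq:CS}
\Bigl|\int F\,d\mu\Bigr|\le C\sum_a\|G_a\|_2\,\|m_a\|_{\ell^2}+o(1).
\end{equation}
We bound the two factors in turn.

Since $|\wh\chi(\xi)|\le C|\xi|$, Theorem \ref{t:sqrt} shows that the dyadic band at $\Xi\ge H^{-\theta}$ contributes $\lesssim H\,\Xi^{3-1/\theta}$ to $\|G_a\|_2^2$. The range $|\xi|\le H^{-\theta}$ contributes $O(H^{2-3\theta})$. Thus
\begin{equation}\label{eq:G}
\|G_a\|_2\lesssim H^{1/2}+H^{1-3\theta/2}.
\end{equation}

Next choose a level $N$ with $H_N=H^{1+\theta+o(1)}$. By invariance, $\mu_{n,a}$ is the sum, over vertices $b$ of level $N$ and paths $e$ from $a$ to $b$, of the translates of $\mu_{N,b}$ by $y_e$. So
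$$m_a=\sum_b\int m_{a,b}(y)\,d\mu_{N,b}(y),$$
where the $k^{\text{th}}$ entry of $m_{a,b}(y)$ counts the paths with $y+y_e\in[k,k+1)$. Separating the pairs $e=e'$ from the others,
$$\|m_{a,b}(y)\|_{\ell^2}^2\le\|m_{a,b}(y)\|_{\ell^1}+Z_{n,N}.$$
By \eqref{eq:mass} at level $N$, the set where $m_{a,b}(y)\ne0$ has $\mu_{N,b}$-measure $\lesssim H_N^{\theta-1}$. By \eqref{eq:mass} at level $n$, the integral of $\|m_{a,b}(y)\|_{\ell^1}$ is $\lesssim H^{\theta-1}$. The inequalities of Minkowski and Cauchy--Schwarz, with Lemma \ref{l:coll}, now give
\begin{equation}\label{eq:m}
\|m_a\|_{\ell^2}\lesssim(HH_N)^{(\theta-1)/2}+H_N^{\theta/2}H^{-1}\lesssim H^{(\theta^2+\theta)/2-1}.
\end{equation}

Substituting \eqref{eq:G} and \eqref{eq:m} in \eqref{eq:CS},
$$\Bigl|\int F\,d\mu\Bigr|\lesssim H^{(\theta^2+\theta-1)/2}+H^{(\theta^2-2\theta)/2}+o(1),$$
where the last term decays faster than any power of $H$. Both exponents are negative. Taking $\ep$ small and $n\to\infty$ proves the claim.

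The functions $\chi$ which we used are dense among Schwartz functions of integral zero. So for each floor $E$ the tempered measure $\mu(E\times\cdot\,)$ is a multiple of Lebesgue measure. The floors form refining partitions of $I$ into intervals whose lengths tend to zero. Hence $\mu=\nu\times\Leb$ for a finite measure $\nu$, which must be $T$-invariant. Almost every $T$ is uniquely ergodic \cite{M,V}, so $\nu$ is a multiple of Lebesgue measure. \qed

\subsection{Examples}

\begin{exam}[Low genus]
Bainbridge \cite{Ba} showed that $\theta=1/3$ for the stratum $\mathcal H(2)$ and $\theta=1/2$ for $\mathcal H(1,1)$. Consider a set of finite positive measure. For the permutation $(4\,3\,2\,1)$, a typical skew product visits it $n^{2/3+o(1)}$ times in $n$ steps; for $(5\,4\,3\,2\,1)$ the number is $n^{1/2+o(1)}$. Theorem \ref{t:C} applies in both cases. It also applies to the component $\mathcal H^{\mathrm{odd}}(4)$ in genus three, where the positive exponents add up to $8/5$ \cite{EKZ}, so that $\theta\le3/5$.
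\end{exam}

\begin{exam}[Isomorphism invariants]
By Theorem \ref{t:B}(iii), the exponent $\theta$ is a measure-theoretic invariant of a typical $T_\vp$. Suppose next that a map commutes with $T_\vp$ and multiplies the measure by a constant. Applying (i) to $F$ and to its composition with that map shows that the constant is $1$. Thus $T_\vp$ is not squashable in the sense of \cite{A}. In particular $T_{s\vp}$, although conjugate to $T_\vp$ by $(x,y)\mapsto(x,sy)$, is not isomorphic to it by a measure-preserving map unless $|s|=1$.
\end{exam}

\begin{exam}[Closed orbits]\label{ex:closed}
Marmi, Moussa and Yoccoz \cite{MMY} showed that for typical $(\lambda,\vp)$ there is an affine interval exchange with logarithmic slopes $\vp$, semiconjugate to $T$, which has a wandering interval. At the corresponding point $x$ the Birkhoff sums of $\vp$ tend to $-\infty$ in both directions of time. Counting measure on the orbit of $(x,0)$ is then invariant and locally finite. So the growth condition in Theorem \ref{t:C} cannot be omitted.
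\end{exam}

\begin{thebibliography}{ADDS}
\bibitem[A]{A} J. Aaronson, {\em An introduction to infinite ergodic theory}, Amer. Math. Soc., 1997.
\bibitem[ABN]{ABN} J. Aaronson, M. Bromberg, H. Nakada, Discrepancy skew products and affine random walks, Israel J. Math. 221 (2017).
\bibitem[ADF]{ADF} J. Aaronson, M. Denker, A. M. Fisher, Second order ergodic theorems for ergodic transformations of infinite measure spaces, Proc. Amer. Math. Soc. 114 (1992).
\bibitem[ANSS]{ANSS} J. Aaronson, H. Nakada, O. Sarig, R. Solomyak, Invariant measures and asymptotics for some skew products, Israel J. Math. 128 (2002).
\bibitem[ABT]{ABT} F. Argentieri, P. Berk, F. Trujillo, Ergodicity of skew products over typical IETs, arXiv:2405.07645.
\bibitem[ACRT]{ACRT} M. Artigiani, R. Castorrini, D. Ravotti, Y. Tumarkin, Maharam--Pollicott--Ruelle resonances and self-similar translation flows on abelian covers, arXiv:2607.11482.
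\bibitem[ADDS]{ADDS} A. Avila, D. Dolgopyat, E. Duryev, O. Sarig, The visits to zero of a random walk driven by an irrational rotation, Israel J. Math. 207 (2015).
\bibitem[AV]{AV} A. Avila, M. Viana, Simplicity of Lyapunov spectra: proof of the Zorich--Kontsevich conjecture, Acta Math. 198 (2007).
\bibitem[Ba]{Ba} M. Bainbridge, Euler characteristics of Teichm\"uller curves in genus two, Geom. Topol. 11 (2007).
\bibitem[Be]{Be} S. M. Berman, Local times and sample function properties of stationary Gaussian processes, Trans. Amer. Math. Soc. 137 (1969).
\bibitem[Bu]{Bu} A. I. Bufetov, Limit theorems for translation flows, Ann. of Math. 179 (2014).
\bibitem[CR]{CR} J. Chaika, D. Robertson, Ergodicity of skew products over linearly recurrent IETs, arXiv:1709.01575.
\bibitem[CE]{CE} K. L. Chung, P. Erd\H os, Probability limit theorems assuming only the first moment I, Mem. Amer. Math. Soc. 6 (1951).
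\bibitem[CF]{CF} J.-P. Conze, K. Fr\c aczek, Cocycles over interval exchange transformations and multivalued Hamiltonian flows, Adv. Math. 226 (2011).
\bibitem[EKZ]{EKZ} A. Eskin, M. Kontsevich, A. Zorich, Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow, Publ. Math. IH\'ES 120 (2014).
\bibitem[F]{F} A. M. Fisher, Integer Cantor sets and an order-two ergodic theorem, Ergodic Theory Dynam. Systems 13 (1993).
\bibitem[FT]{FT} A. M. Fisher, M. Talet, Finite and infinite invariant measures for adic transformations, arXiv:2510.13071.
\bibitem[Fo]{Fo} G. Forni, Deviation of ergodic averages for area-preserving flows on surfaces of higher genus, Ann. of Math. 155 (2002).
\bibitem[FU]{FU} K. Fr\c aczek, C. Ulcigrai, Non-ergodic $\Z$-periodic billiards and infinite translation surfaces, Invent. Math. 197 (2014).
\bibitem[G]{G} P. X. Gallagher, A large sieve density estimate near $\sigma=1$, Invent. Math. 11 (1970).
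\bibitem[K]{K} R. Kaufman, On Hausdorff dimension of projections, Mathematika 15 (1968).
\bibitem[LS]{LS} F. Ledrappier, O. Sarig, Fluctuations of ergodic sums for horocycle flows on $\Z^d$-covers of finite volume surfaces, Discrete Contin. Dyn. Syst. 22 (2008).
\bibitem[MMY]{MMY} S. Marmi, P. Moussa, J.-C. Yoccoz, Affine interval exchange maps with a wandering interval, Proc. London Math. Soc. 100 (2010).
\bibitem[M]{M} H. Masur, Interval exchange transformations and measured foliations, Ann. of Math. 115 (1982).
\bibitem[MS]{MS} K. Medynets, B. Solomyak, Second-order ergodic theorem for self-similar tiling systems, Ergodic Theory Dynam. Systems 34 (2014).
\bibitem[Tu]{Tu} Y. Tumarkin, Ergodic measures for periodic type $\Z^m$-skew-products over interval exchange transformations, preprint, 2024.
\bibitem[Va]{Va} J. D. Vaaler, Some extremal functions in Fourier analysis, Bull. Amer. Math. Soc. 12 (1985).
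\bibitem[V1]{V} W. A. Veech, Gauss measures for transformations on the space of interval exchange maps, Ann. of Math. 115 (1982).
\bibitem[V2]{V2} W. A. Veech, The Teichm\"uller geodesic flow, Ann. of Math. 124 (1986).
\bibitem[Y]{Y} J.-C. Yoccoz, Interval exchange maps and translation surfaces, Clay Math. Proc. 10 (2010).
\bibitem[Z]{Z} A. Zorich, Deviation for interval exchange transformations, Ergodic Theory Dynam. Systems 17 (1997).
\end{thebibliography}
\end{document}
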